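\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sys}{{\rm sys}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Parlier's theorem on the homology systole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parlier proved that a closed or once-punctured hyperbolic surface with maximal systole also has maximal homological systole. This note gives a short, direct proof. From an arbitrary surface we build, in one step, another whose systole is at least the homological systole of the first. With more cusps, the same construction works for the shortest curve that remains non-contractible when the cusps are filled in.
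\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complete, orientable, finite area hyperbolic surface of genus $g\geq 1$ with $n$ cusps, and let $\bar S$ be the closed surface obtained by filling in the cusps. A \emph{systole} of $S$ is a shortest closed geodesic, and $\sys(S)$ denotes its length. The \emph{homological systole} $\sys^h(S)$ is the least length of a closed curve of $S$ that is non-trivial in $H_1(\bar S;\Z)$, a group which equals $H_1(S;\Z)$ when $n\leq 1$. Clearly $\sys(S)\leq \sys^h(S)$. We write $\sys_{g,n}$ and $\sys^h_{g,n}$ for the suprema of the two functions over all surfaces of signature $(g,n)$. The first is attained by Mumford's compactness theorem \cite{Mu}, and the surfaces that attain it have been much studied since the work of Schmutz \cite{Sc}.

Parlier \cite{Pa12} discovered that, with at most one cusp, these surfaces also maximize $\sys^h$. His proof, the only one we know of, has three stages. He first shows that $\sys^h$ has a maximum, using an upper bound on $\sys^h$, the collar lemma, repeated applications of a length expansion lemma and Mumford's theorem. He then shows that systoles are straight, and that a systole meets a homological systole at most once. Finally he deforms a maximal surface to rule out separating systoles.

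The purpose of this note is to replace these stages with one construction, which applies to every surface. In section \ref{sec:proof} we prove the following, whose second sentence is \cite[Theorem 1.1]{Pa12}.

\begin{theorem}\label{thm:main}
Let $n\in\{0,1\}$. For every surface $S$ of signature $(g,n)$ there is a surface $S'$ of the same signature with
$$\sys(S')\geq \sys^h(S).$$
Consequently, every surface of signature $(g,n)$ that maximizes $\sys$ also maximizes $\sys^h$, and $\sys_{g,n}=\sys^h_{g,n}$.
\end{theorem}

To obtain $S'$, we take a maximal family of disjoint simple closed geodesics shorter than $\sys^h(S)$ and lengthen each of them to exactly $\sys^h(S)$. A single exchange of arcs then shows that a systole of $S'$ cannot cross the family. We need no compactness theorem, no collar lemma and no a priori bound, and we never have to locate a homological systole.

The tools are old. Lengthening separating curves is Parlier's idea in \cite{Pa12}. Lemma \ref{lem:strip} is a weak form of the length expansion lemma \cite{Pa05}, and we prove it in full by Thurston's strip construction \cite{Th,PT}. The exchange of arcs is a variant of the usual cut and paste argument for systoles, and of Thomassen's three-path condition \cite{To}. Closest to our construction is the work of Akrout and Muetzel. In \cite{AM1} they lengthen boundaries and reglue along non-separating curves to compare maximal systoles in different genera. In \cite{AM2} they show that joining two Riemannian surfaces along a slit whose boundary length is their common systole creates no shorter loop. What we add is the choice of family, which makes these tools prove the theorem outright.

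The theorem is false for $n\geq 25g$ \cite[Proposition 3.1]{Pa12}. Section \ref{sec:mul} gives a version that holds for every $n$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use the following standard facts (see \cite[Chapter 1]{Bu}). On a hyperbolic surface, possibly with geodesic boundary, a closed curve that is neither contractible nor homotopic into a cusp is freely homotopic to a unique closed geodesic. This geodesic minimizes length in its class, is strictly shorter than any representative with a corner, and is simple if the curve is. The same holds for non-trivial arcs with endpoints gliding on the boundary, the geodesic then being orthogonal to the boundary. Also, in positive genus systoles are simple.\footnote{For completeness: a self-intersection splits a systole into two shorter geodesic loops $x,y$, which must be parabolic. This settles the closed case. In general, as $xy$ is hyperbolic, we may normalize $x=\left(\begin{smallmatrix}1&\pm2\\0&1\end{smallmatrix}\right)$ and $y=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ with $c\neq0$. The loop $xy^{-1}$ is as long as the systole and has corners, so it is parabolic too, which forces $c=\pm2$. Then $x,y$ generate $\Gamma(2)$, so the surface is finitely covered by the thrice-punctured sphere and has genus $0$.}

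Call a closed curve of $S$ \emph{essential} if it is not contractible in $\bar S$. An essential curve is homotopic in $S$ to a closed geodesic. In the other direction,
\begin{equation}\label{eq:ess}
\text{if $n\leq1$, then every simple closed geodesic is essential.}
\end{equation}
Indeed, an inessential simple closed curve bounds a disk in $\bar S$, and this disk contains at most one puncture.

\begin{lemma}\label{lem:strip}
Let $P$ be a finite area hyperbolic surface with compact geodesic boundary, let $\delta$ be a boundary geodesic, and let $L>\ell(\delta)$. The metric of $P$ can be changed to another of the same type so that $\delta$ has length $L$, the other boundary lengths are unchanged, and no closed geodesic becomes shorter.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:strip}]
Since $P$ is neither a disk nor an annulus, it contains a non-trivial simple arc from $\delta$ to itself, which we take geodesic and orthogonal to $\delta$. Attach a funnel along $\delta$ and call the result $X_0$. The arc extends to a simple geodesic line $\alpha\colon\R\to X_0$, parametrized by arc length, with both ends running out of the funnel. Cut along $\alpha$ and insert the strip
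$$\R\times[0,t],\qquad ds^2=du^2+\cosh^2(u)\,dv^2,$$
gluing $(u,0)$ and $(u,t)$ to the two copies of $\alpha(u)$. The strip has curvature $-1$ and geodesic sides, so we get a complete hyperbolic surface $X_t$ homeomorphic to $X_0$. The cusps and the other boundary geodesics are untouched. Collapsing the strip by $(u,v)\mapsto\alpha(u)$ is a homotopy equivalence $X_t\to X_0$ that does not increase lengths. Hence no closed geodesic is shorter on $X_t$ than on $X_0$.

Let $\delta_t$ be the geodesic of $X_t$ homotopic to $\delta$. Its holonomy, and hence its length, is continuous in $t$. As the geodesics $\delta$ and $\alpha$ cross, $\delta$ cannot be homotoped off $\alpha$. So $\delta_t$ runs across the strip, and $\ell(\delta_t)\geq t$. Therefore $\ell(\delta_t)=L$ for some $t$, and it remains to cut off the funnel bounded by $\delta_t$.
\end{proof}

We now construct $S'$. Set $L=\sys^h(S)$, and let $\Delta$ be a maximal, possibly empty, family of pairwise disjoint simple closed geodesics of $S$ of length less than $L$. These curves are homologically trivial, so each of them separates $S$. Cut $S$ along $\Delta$ into \emph{pieces}. By maximality, every simple closed geodesic in the interior of a piece has length at least $L$.

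Apply lemma \ref{lem:strip} to each boundary geodesic of each piece in turn, to give it length $L$. Glue the pieces back together in the same pattern, with arbitrary twists. The resulting surface $S'$ has signature $(g,n)$ and two properties:
\begin{enumerate}
\item[(i)] each curve of $\Delta$ separates $S'$ and has length exactly $L$;
\item[(ii)] each simple closed geodesic contained in a piece has length at least $L$.
\end{enumerate}

\medskip
\noindent{\bf Claim.} {\it A systole of $S'$ crosses no curve of $\Delta$.}

\begin{remark}
The claim proves Theorem \ref{thm:main}. It places a systole of $S'$ in a piece, so $\sys(S')\geq L$ by (ii). Taking suprema gives $\sys_{g,n}\geq\sys^h_{g,n}$, and the opposite inequality is trivial. If $M$ maximizes $\sys$, then for every $S$
$$\sys^h(S)\leq\sys(S')\leq\sys(M)\leq\sys^h(M).$$
\end{remark}

\begin{proof}[Proof of claim]
Suppose a systole $\sigma$ crosses a curve of $\Delta$. That curve separates, so $\sigma$ crosses it at least twice. Let $a$ be a shortest subarc of $\sigma$ joining two distinct points $p,q$ of a single curve $\delta\in\Delta$. The interior of $a$ misses $\delta$ by minimality. It also misses every other curve of $\Delta$: the points $p$ and $q$ lie on the same side of such a curve, so $a$ would cross it twice, again contradicting minimality. Thus $a$ lies in one piece.

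Let $a'$ be the rest of $\sigma$, and let $b,b'$ be the two arcs into which $p$ and $q$ divide $\delta$. Orient all four arcs from $p$ to $q$, and write $\simeq$ for homotopy with fixed endpoints in $\bar S'$. By \eqref{eq:ess}, $a\not\simeq a'$ and $b\not\simeq b'$. So if $a\simeq b$ or $a'\simeq b'$, then $a\not\simeq b'$ and $a'\not\simeq b$. After swapping the names of $b$ and $b'$ if necessary, both closed curves $a\cup b$ and $a'\cup b'$ are therefore essential.

The first is simple, lies in a piece and has corners, so it is strictly longer than $L$ by (ii). The second is homotopic to a closed geodesic, so it is at least as long as $\sigma$. Together they make up $\delta$ and $\sigma$, so (i) gives
$$L+\ell(\sigma)=\ell(a\cup b)+\ell(a'\cup b')>L+\ell(\sigma),$$
which is absurd.
\end{proof}

\begin{remark}
The converse, that a maximizer of $\sys^h$ maximizes $\sys$, is not part of the theorem but is also obtained in \cite{Pa12}. It follows from the same construction. Suppose $\sys(S)<L=\sys^h(S)$, so that $\Delta\neq\emptyset$. In each piece, choose finitely many disjoint non-trivial arcs, with ends on one boundary geodesic, that cut the piece into disks and peripheral annuli. Insert a strip along each in turn, thin enough to keep the boundary lengths below $L$. Every interior simple closed geodesic crosses one of the arcs, and collapsing a strip strictly shortens any path that runs across it. So all these geodesics are now longer than $L$. As only finitely many have length below a given bound, they all have length at least some $L'>L$. Finishing the construction with $L'$ in place of $L$ gives $\sys^h(S')\geq\sys(S')\geq L'>\sys^h(S)$. Hence a maximizer $S$ of $\sys^h$ satisfies $\sys(S)=\sys^h(S)=\sys_{g,n}$.
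\end{remark}

\section{Surfaces with several punctures}\label{sec:mul}

The hypothesis $n\leq1$ was used only in \eqref{eq:ess}, which fails for a geodesic surrounding two cusps. It can be dropped if we disregard such curves. Let $\sys^e(S)$ be the least length of an essential closed curve of $S$. Then $\sys\leq\sys^e\leq\sys^h$, and $\sys=\sys^e$ when $n\leq1$.

\begin{proposition}
For every surface $S$ of signature $(g,n)$ with $g\geq1$, there is a surface $S'$ of the same signature with $\sys^e(S')\geq\sys^h(S)$. In particular, the supremum of $\sys^e$ in signature $(g,n)$ is $\sys^h_{g,n}$.
\end{proposition}

\begin{proof}
Take $\Delta$ maximal among families of pairwise disjoint \emph{essential} simple closed geodesics of length less than $L=\sys^h(S)$, and build $S'$ as before. Then (i) holds, and (ii) holds for essential geodesics. Let $\sigma$ be a shortest essential closed curve of $S'$. It is a geodesic, and it is simple, since a self-intersection would split it into two shorter loops, one of them essential. Now $\sigma$ and the curves of $\Delta$ are essential by choice, and the proof of the claim compares $\sigma$ only with essential curves and applies (ii) only to an essential curve. So $\sigma$ lies in a piece, and $\ell(\sigma)\geq L$.
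\end{proof}

Any gap between $\sys_{g,n}$ and $\sys^h_{g,n}$ is thus caused by geodesics that become contractible when the cusps are filled in. The proposition does not decide whether there is a gap for $n=2$, a question raised in \cite{Pa12}.

\end{document}
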